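\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Generic crossed products with a noncyclic Sylow $2$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF(G)$ be the center of the generic $G$-crossed product over a field $\FF$ of characteristic zero with enough roots of unity. By a theorem of Saltman, $\FF(G)/\FF$ can be retract rational only if all the Sylow subgroups of $G$ are abelian of rank at most two. The converse is known when they are all cyclic. We prove it for every solvable group which contains neither $C_{4}\times C_{4}$ nor $C_{p}\times C_{p}$ with $p$ an odd prime.

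The main step is that $\FF(C_{2}\times C_{n})/\FF$ is purely transcendental for every $n$. We also show that if $G$ has a cyclic subgroup of index two, then $\FF(G)/\FF$ is stably rational if and only if the Sylow $2$-subgroups of $G$ are abelian.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about central simple algebras can be tested on a single generic algebra, and the answer often depends on how far its center is from a rational function field. The oldest example is the center $Z_{n}$ of the generic division algebra of degree $n$, which Procesi \cite{procesi} described as a field of invariants of the symmetric group. It is rational for $n\leq4$, the cases $n=3,4$ being due to Formanek \cite{formanek3,formanek4}. It is stably rational for $n=5,7$ by Bessenrodt and Le Bruyn \cite{bessenrodt}, and Belmans \cite{belmans} has recently shown that $Z_{5}$ is rational. Saltman \cite{saltman84} proved that $Z_{p}$ is retract rational for all primes $p$. The different notions of rationality are recalled in Section \ref{sec:lattices}.

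Crossed products with a given finite group $G$ also have a generic member. It was constructed by Rosset \cite{rosset}, Snider \cite{snider} and Saltman \cite{saltman84}, and more recently by David \cite{david} from generic graded matrices. We use David's version and denote its center by $\FF(G)$, where the base field $\FF$ has characteristic zero.

There is a known obstruction to the rationality of this field. Saltman showed that $\FF(G)/\FF$ is not retract rational unless every Sylow subgroup of $G$ is abelian of rank at most two (see Theorem \ref{thm:obstruction}). The natural question is whether this is the only obstruction when $\FF$ has enough roots of unity. Under that assumption on $\FF$, the following positive results are known.
\begin{itemize}
\item If all the Sylow subgroups of $G$ are cyclic, then $\FF(G)/\FF$ is retract rational. This is \cite[Theorem 1.1]{david}, which builds on \cite{saltman84}.
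\item Snider \cite{snider} proved rationality for $C_{2}\times C_{2}$, and stable rationality for the dihedral groups of order $2n$ with $n$ odd.
\item David extended stable rationality to the groups $C_{n}\rtimes C_{2m}$, where $\gcd(n,2m)=1$ and the action is by inversion. He also reduced the problem for a direct product of groups of coprime orders to its factors, which settles $C_{2}\times C_{2n}$ for odd $n$ (see \cite[Section 1]{david}).
\end{itemize}
The only noncyclic Sylow subgroup which occurs in this list is $C_{2}\times C_{2}$, and it occurs as a direct factor. To our knowledge, even the retract rationality of $\FF(C_{2}\times C_{4})$ has been open.

Our main result allows all the Sylow $2$-subgroups $C_{2}\times C_{2^{k}}$, and does not require them to be direct factors. We write $\zeta_{n}$ for a primitive $n$-th root of unity.

\begin{thm}
\label{thm:main}Let $G$ be a finite solvable group whose Sylow subgroups of odd order are cyclic. Suppose that its Sylow $2$-subgroup is isomorphic to $C_{e}$ or to $C_{2}\times C_{e}$, and that $\zeta_{e}\in\FF$. Then:
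\begin{enumerate}
\item The extension $\FF(G)/\FF$ is retract rational.
\item If $\zeta_{|G|}\in\FF$ and $[N_{G}(Q):C_{G}(Q)]\leq2$ for every Sylow subgroup $Q$ of odd order, then $\FF(G)/\FF$ is stably rational.
\end{enumerate}
\end{thm}

The heart of the proof is the abelian case, where we obtain rationality itself.

\begin{thm}
\label{thm:abelian}If $n\geq2$ and $\zeta_{n}\in\FF$, then $\FF(C_{2}\times C_{n})$ is a rational extension of $\FF$.
\end{thm}

Together with Saltman's obstruction, these theorems decide the question for two families of groups. The first family contains all the groups for which stable rationality was listed above.

\begin{cor}
\label{cor:index_two}Suppose that $G$ has a cyclic subgroup of index two and that $\zeta_{|G|}\in\FF$. If the Sylow $2$-subgroups of $G$ are abelian, then $\FF(G)/\FF$ is stably rational. Otherwise it is not retract rational. In particular, for the dihedral group of order $2n$ the extension is stably rational if and only if $4\nmid n$.
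\end{cor}

For the second family we also get a statement about groups which are not solvable.

\begin{cor}
\label{cor:classification}Suppose that $G$ contains neither $C_{4}\times C_{4}$ nor $C_{p}\times C_{p}$ for an odd prime $p$, and that $\zeta_{|G|}\in\FF$. The following are equivalent:
\begin{enumerate}
\item The Sylow $2$-subgroups of $G$ are abelian of rank at most two.
\item The unramified Brauer group of $\bar{\FF}(G)$ over the algebraic closure $\bar{\FF}$ is trivial.
\item A smooth projective model of $\FF(G)$ has universally trivial Chow group of zero-cycles.
\end{enumerate}
If $G$ is solvable, then they are also equivalent to:
\begin{enumerate}
\item[(4)] The extension $\FF(G)/\FF$ is retract rational.
\end{enumerate}
\end{cor}

We do not prove the converse of Saltman's theorem in full. In particular, the groups $C_{p}\times C_{p}$ with $p$ odd, which were singled out in \cite{david}, remain open.

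The method used for cyclic Sylow subgroups cannot give Theorem \ref{thm:abelian}. That method fixes a $G$-Galois extension and regards the center as the function field of a torus split by it. This torus is retract rational only when all the Sylow subgroups are cyclic (see \cite{endo}, \cite{saltman84} and \cite[Section 5]{david}). We therefore change the Galois extension. A discrete Fourier transform presents the same field of invariants by means of a \emph{dihedral} extension, and over this extension the relevant torus is birational to a product of two projective spaces. Diagonalizing a cyclic monomial action in this way is a classical device, going back to Fischer \cite{fischer} and Hajja \cite{hajja}. What we add is its use on a cyclic cover, where it exchanges the roles of two cyclic groups.

The paper is organized as follows. Section \ref{sec:lattices} collects the results on lattices and their invariant fields that we quote. In Section \ref{sec:flows} we compute the flasque classes of several lattices of flows. The theorems and their corollaries are proved in Section \ref{sec:center}, and Section \ref{sec:remaining} describes the groups that are left.

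\section{\label{sec:lattices}$G$-lattices and field invariants}

Throughout, $G$ is a finite group and $\FF$ is a field of characteristic zero on which all groups act trivially. Everything in this section is known. We refer to \cite{lorenz}, \cite[Sections 2--4]{kang} and \cite[Section 3]{david} for details.

\begin{defn}
A finitely generated extension $\LL/\FF$ is \emph{rational} if it is purely transcendental. Two extensions of $\FF$ are \emph{stably isomorphic}, written $\LL_{1}\approx\LL_{2}$, if they become $\FF$-isomorphic after adjoining finitely many indeterminates to each. We call $\LL$ \emph{stably rational} if $\LL\approx\FF$. We call it \emph{retract rational} if it is the fraction field of an $\FF$-algebra whose identity map factors through some $\FF[x_{1},\ldots,x_{r}][1/f]$.
\end{defn}

A \emph{$G$-lattice} is a $G$-module $M$ which is free of finite rank over $\ZZ$. If $G$ acts on a field $\LL$, then it acts on the fraction field $\LL(M)$ of the group algebra $\LL[M]$.

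For a finite nonempty $G$-set $V$, let $\ZZ V$ be the \emph{permutation lattice} with basis $V$. Let $\varepsilon:\ZZ V\to\ZZ$ be the augmentation and put
\[
N_{V}=\sum_{v\in V}v,\qquad I_{V}=\ker(\varepsilon),\qquad J_{V}=\ZZ V/\ZZ N_{V}.
\]

Every lattice $M$ fits in an exact sequence $0\to M\to P\to F\to0$, where $P$ is a permutation lattice and $F$ is \emph{flasque}, that is, $\hat{H}^{-1}(H,F)=0$ for all $H\leq G$. The class of $F$ modulo permutation direct summands depends only on $M$ and is denoted by $[M]^{fl}$. Such a class is called \emph{invertible} if it is represented by a direct summand of a permutation lattice.

\begin{lem}
\label{lem:flasque}Let $M,M'$ be $G$-lattices.
\begin{enumerate}
\item We have $[M\oplus M']^{fl}=[M]^{fl}+[M']^{fl}$, and permutation lattices have class zero.
\item If $0\to M\to M'\to P\to0$ is exact and $P$ is a permutation lattice, then $[M]^{fl}=[M']^{fl}$. If moreover $M$ is faithful, then $\FF(M')^{G}$ is rational over $\FF(M)^{G}$.
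\item \textup{(Endo and Miyata \cite{endo})} If $G$ acts on $M$ through a quotient whose Sylow subgroups are all cyclic, then $[M]^{fl}$ is invertible.
\end{enumerate}
\end{lem}

\begin{thm}
\label{thm:tori}Let $G$ act faithfully on a field $\LL\supseteq\FF$.
\begin{enumerate}
\item For every $G$-set $V$, the fields $\LL(\ZZ V)^{G}$ and $\LL(I_{V})^{G}$ are rational over $\LL^{G}$.
\item If $[M]^{fl}=[M']^{fl}$, then $\LL(M)^{G}$ and $\LL(M')^{G}$ are stably isomorphic over $\LL^{G}$. In particular, $\LL(M)^{G}/\LL^{G}$ is stably rational when $[M]^{fl}=0$.
\item \textup{(Saltman \cite[Theorem 3.14]{saltman84})} The extension $\LL(M)^{G}/\LL^{G}$ is retract rational if and only if $[M]^{fl}$ is invertible.
\end{enumerate}
\end{thm}

Part (1) is Hilbert's Theorem 90. The $\LL$-span of the variables indexed by $V$ has a $G$-invariant basis $w_{1},\ldots,w_{r}$, and the two fields are $\LL^{G}(w_{1},\ldots,w_{r})$ and $\LL^{G}(w_{2}/w_{1},\ldots,w_{r}/w_{1})$.

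\begin{thm}[Saltman, Kang; see {\cite[Lemma 3.4 and Theorem 4.2]{kang}}]
\label{thm:retract}Retract rationality has the following properties.
\begin{enumerate}
\item It depends only on the stable isomorphism class of an extension.
\item If $\KK_{1}/\KK_{0}$ and $\KK_{2}/\KK_{1}$ are retract rational, then so is $\KK_{2}/\KK_{0}$.
\item If $G$ acts faithfully on $\LL$ and $\LL(M)^{G}/\FF$ is retract rational, then so is $\LL^{G}/\FF$.
\end{enumerate}
\end{thm}

We shall also use Fischer's theorem \cite{fischer}: if $G$ is cyclic and $\zeta_{|G|}\in\FF$, then $\FF(\ZZ G)^{G}/\FF$ is rational.

\section{\label{sec:flows}Flows in graphs}

A \emph{$G$-graph} $X=(V,E)$ is a finite directed graph on which $G$ acts, preserving the directions of the edges. Loops and multiple edges are allowed. The boundary map $\ZZ E\to\ZZ V$ sends an edge to its target minus its source, and its kernel is the lattice of \emph{flows} $Fl(X)$. If the underlying undirected graph is connected, we have an exact sequence
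\begin{equation}
0\longrightarrow Fl(X)\longrightarrow\ZZ E\longrightarrow I_{V}\longrightarrow0.\label{eq:flows}
\end{equation}

Let $X_{G}$ be the graph with vertex set $G$ and with $k$ edges from $g$ to $h$ for every ordered pair $(g,h)$, including $g=h$. Here $k\geq1$ is the number of generic matrices of each degree used in the construction of the generic crossed product. Our results hold for every $k$. By \cite[Section 2]{david},
\begin{equation}
\FF(G)=\FF(Fl(X_{G}))^{G},\label{eq:center}
\end{equation}
and the reader may take this as the definition of $\FF(G)$. The lattice $Fl(X_{G})$ is faithful because of the loops.

\begin{thm}[Saltman \cite{saltman87}, {\cite[Theorem 12.17]{saltman99}}]
\label{thm:obstruction}Suppose that some Sylow subgroup of $G$ is not abelian of rank at most two. Then $\bar{\FF}(G)$ has a nontrivial unramified Brauer group, and so $\FF(G)/\FF$ is not retract rational.
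\end{thm}

Let us recall the reason. Put $M=Fl(X_{G})$. By \cite[Theorem 12]{saltman90}, the unramified Brauer group contains the kernel of $H^{2}(G,M)\to\prod_{B}H^{2}(B,M)$, where $B$ runs over the abelian subgroups of rank at most two. Dimension shifting turns this map into $\ZZ/|G|\to\prod_{B}\ZZ/|B|$, which is injective only if some $B$ is a Sylow $p$-subgroup for each prime $p$.

It is convenient to attach a flasque class to the last term of (\ref{eq:flows}) rather than to the graph.

\begin{defn}
Let $Q$ be a finitely generated $G$-module. Choose a surjection $\phi:P\to Q$ from a permutation lattice and set $\omega(Q)=[\ker\phi]^{fl}$.
\end{defn}

If $\phi':P'\to Q$ is another choice, then the pullback $P\times_{Q}P'$ contains $\ker\phi$ with quotient $P'$ and $\ker\phi'$ with quotient $P$. Hence $\omega(Q)$ is well defined by Lemma \ref{lem:flasque}(2). It is additive in $Q$, vanishes on permutation lattices, and commutes with restriction and inflation. For a connected $G$-graph $X$ with vertex set $V$ we have $[Fl(X)]^{fl}=\omega(I_{V})$.

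\begin{lem}
\label{lem:any_lattice}If $M$ is a faithful $G$-lattice with $[M]^{fl}=\omega(I_{G})$, then $\FF(G)\approx\FF(M)^{G}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:flasque}(2), adding $\ZZ G$ to $M$ and to $Fl(X_{G})$ does not change the invariant fields up to stable isomorphism. Now apply Theorem \ref{thm:tori}(2) with $\LL=\FF(\ZZ G)$.
\end{proof}

The next lemma allows us to separate the primes dividing $|G|$. For the regular set of a direct product it is a lattice form of \cite[Theorem 1.3]{david}. The vanishing of $[I_{V_{1}}\otimes I_{V_{2}}]^{fl}$ used in the proof is due to Klyachko \cite{klyachko}. Related product theorems for norm one tori are proved in \cite{florence}.

\begin{lem}
\label{lem:product}If $V_{1},V_{2}$ are $G$-sets of coprime cardinalities, then
\[
\omega(I_{V_{1}\times V_{2}})=\omega(I_{V_{1}})+\omega(I_{V_{2}}).
\]
\end{lem}

\begin{proof}
Put $V=V_{1}\times V_{2}$, so that $\ZZ V=\ZZ V_{1}\otimes\ZZ V_{2}$, and choose integers with $a_{1}|V_{1}|+a_{2}|V_{2}|=1$. The two projections give an exact sequence
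\[
0\longrightarrow Q\longrightarrow I_{V}\overset{\pi}{\longrightarrow}I_{V_{1}}\oplus I_{V_{2}}\longrightarrow0,\qquad Q=I_{V_{1}}\otimes I_{V_{2}}.
\]
The lattice $Q$ consists of the flows in the complete bipartite graph with edges directed from $V_{1}$ to $V_{2}$. The invariant element $a_{1}N_{V_{1}}+a_{2}N_{V_{2}}$ has augmentation $1$, so $I_{V_{1}\sqcup V_{2}}\oplus\ZZ$ is a permutation lattice. Therefore $[Q]^{fl}=\omega(I_{V_{1}\sqcup V_{2}})=0$.

Define a $G$-map $\theta:\ZZ V\to I_{V}$ by
\[
\theta(v_{1}\otimes v_{2})=v_{1}\otimes v_{2}-a_{1}N_{V_{1}}\otimes v_{2}-a_{2}v_{1}\otimes N_{V_{2}}.
\]
It restricts to the identity on $Q$. Choose a surjection $\phi:P\to I_{V}$ from a permutation lattice which has $\ZZ V$ as a direct summand, such that $\phi$ agrees with $\theta$ on this summand. Then the sequence
\[
0\longrightarrow\ker\phi\longrightarrow\ker(\pi\phi)\overset{\phi}{\longrightarrow}Q\longrightarrow0
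\]
is split by the inclusion $Q\subseteq\ZZ V\subseteq P$. It follows that $\omega(I_{V_{1}}\oplus I_{V_{2}})=\omega(I_{V})+[Q]^{fl}=\omega(I_{V})$.
\end{proof}

We now compute $\omega(I_{V})$ in three cases, using a polygon, a torus and a tetrahedron. The first of these is well known (see \cite{endo} and \cite[Section 5]{david}).

\begin{lem}
\label{lem:polygon}Let $G$ act on $V=\ZZ/q$. Suppose either that $G$ acts by translations, or that $q\geq3$ is odd and $G$ acts by maps $v\mapsto\pm v+c$. Then $\omega(I_{V})=0$.
\end{lem}

\begin{proof}
In the first case, the directed polygon with edges $v\to v+1$ has flow lattice $\ZZ$.

In the second case, take two copies of $V$ and draw edges from $v$ in the first copy to $v+1$ and to $v-1$ in the second. Since $q$ is odd, this $G$-graph is a single polygon, so its flow lattice has rank one. A lattice of rank one is either $\ZZ$ or $I_{W}$ with $|W|=2$, and both have flasque class zero. Thus $\omega(I_{V\sqcup V})=0$, and it remains to note that $I_{V\sqcup V}\cong I_{V}\oplus\ZZ V$.
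\end{proof}

The second case is the lattice version of the description of abelian crossed products by a commutator of norm one \cite{amitsur}.

\begin{lem}
\label{lem:torus}Let $G=C_{m}\times C_{n}$ with $m,n\geq2$. Then $\FF(G)$ is rational over $\FF(J_{G})^{G}$.
\end{lem}

\begin{proof}
Let $X\subseteq X_{G}$ be the Cayley graph with respect to generators of the two factors. It is the $1$-skeleton of the decomposition of the torus $\RR^{2}/(m\ZZ\times n\ZZ)$ into unit squares, and $G$ acts on this torus by translations. The squares form a basis of a copy of $\ZZ G$, and the $2$-cycles are the multiples of $N_{G}$. Translations act trivially on the first homology group of the torus. We obtain an exact sequence
\[
0\longrightarrow J_{G}\longrightarrow Fl(X)\longrightarrow\ZZ^{2}\longrightarrow0
\]
with trivial action on $\ZZ^{2}$. Since $X$ is connected and contains all the vertices, $Fl(X_{G})/Fl(X)$ is the permutation lattice on the edges outside $X$. The lattice $J_{G}$ is faithful, so the claim follows from two applications of Lemma \ref{lem:flasque}(2).
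\end{proof}

\begin{lem}
\label{lem:tetrahedron}For the natural action of $A_{4}$ on $V=\{1,2,3,4\}$ we have $\omega(I_{V})=[J_{V}]^{fl}$.
\end{lem}

\begin{proof}
Let $M$ be the flow lattice of the complete directed graph on $V$ without loops. It has rank $12-4+1=9$. It is generated by the directed triangles and the cycles $c_{ij}=(i\to j\to i)$. Indeed, after subtracting multiples of the triangles $1\to i\to j\to1$, any flow is supported on the edges at the vertex $1$, and is then a combination of the $c_{1j}$.

Consider the directed triangles
\[
f_{1}=(2,3,4),\qquad f_{2}=(1,4,3),\qquad f_{3}=(1,2,4),\qquad f_{4}=(1,3,2),
\]
and let $\bar{f}_{i}$ be $f_{i}$ traversed in the opposite direction. The $f_{i}$ are the faces of an oriented tetrahedron, so $gf_{i}=f_{g(i)}$ for $g\in A_{4}$. Each edge lies in exactly one $f_{i}$ and exactly one $\bar{f}_{j}$, and every pair $i\neq j$ arises in this way. Hence $\sum m_{i}(f_{i}-\bar{f}_{i})=0$ if and only if all the $m_{i}$ are equal. The elements $f_{i}-\bar{f}_{i}$ therefore span a sublattice $J\cong J_{V}$.

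Comparing edges gives
\[
c_{34}-c_{12}=f_{1}+f_{2}-\bar{f}_{3}-\bar{f}_{4},\qquad f_{4}+\bar{f}_{4}=c_{12}+c_{13}+c_{23}.
\]
Let $U$ be the set of the three partitions of $V$ into two pairs. By the first identity and its translates, for $u=\{\{i,j\},\{k,l\}\}\in U$ we can define
\[
d_{u}=c_{ij}+f_{i}+f_{j}=c_{kl}+f_{k}+f_{l}\in M/J.
\]
The $f_{i}$ and the $d_{u}$ generate $M/J$, and the second identity becomes $2\sum f_{i}=\sum d_{u}$. We get a surjection
\[
(\ZZ V\oplus\ZZ U)/\ZZ(2N_{V},-N_{U})\longrightarrow M/J.
\]
Its source is torsion free and both sides have rank $6$, so it is an isomorphism.

The invariant functional $(x,y)\mapsto-\varepsilon(x)-3\varepsilon(y)$ takes the value $1$ on $(2N_{V},-N_{U})$. Thus $(M/J)\oplus\ZZ\cong\ZZ V\oplus\ZZ U$. Applying Lemma \ref{lem:flasque}(2) to $J\subseteq M\oplus\ZZ$ gives $[J]^{fl}=[M]^{fl}=\omega(I_{V})$.
\end{proof}

\section{\label{sec:center}The center of the generic $G$-crossed product}

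We first treat two families of groups directly. We then show how to remove a normal cyclic Sylow subgroup, which reduces Theorem \ref{thm:main} to these families and to cyclic groups. For cyclic $G$, Lemmas \ref{lem:any_lattice} and \ref{lem:polygon} give
\begin{equation}
\FF(G)\approx\FF(\ZZ G)^{G}.\label{eq:cyclic}
\end{equation}

\subsection{The groups $C_{2}\times C_{n}$}

Let $G=\langle\tau\rangle\times\langle\sigma\rangle$, where $\tau$ has order $2$ and $\sigma$ has order $n\geq2$. Assume that $\zeta=\zeta_{n}\in\FF$. All the indices in this subsection lie in $\ZZ/n$. The field $\FF(J_{G})$ is generated by elements $u_{k},v_{k}$ subject to the single relation $\prod_{k}u_{k}v_{k}=1$. The element $\sigma$ increases the indices by one, and $\tau$ interchanges $u_{k}$ and $v_{k}$.

Take $2n+1$ indeterminates $t,a_{k},b_{k}$ and define three automorphisms of $\FF(t,a_{k},b_{k})$ by
\begin{equation}
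\begin{array}{llll}
\sigma: & t\mapsto t, & a_{k}\mapsto a_{k+1}, & b_{k}\mapsto b_{k+1},\\
\tau: & t\mapsto t^{-1}, & a_{k}\mapsto b_{k}, & b_{k}\mapsto a_{k},\\
\rho: & t\mapsto\zeta t, & a_{k}\mapsto\zeta^{-k}a_{k}, & b_{k}\mapsto\zeta^{k}b_{k}.
\end{array}\label{eq:action}
\end{equation}
We have $\tau\rho\tau=\rho^{-1}$, so $D=\langle\rho,\tau\rangle$ is dihedral of order $2n$. It acts faithfully on $\FF(t)$, with fixed field $\FF(t^{n}+t^{-n})$.

Let
\[
\EE=\FF(t,\;a_{k}/a_{0},\;b_{k}/b_{0}\mid k\neq0)
\]
be the field of functions which are homogeneous of degree zero in the $a_{k}$ and, separately, in the $b_{k}$. It has transcendence degree $2n-1$ and is stable under the three automorphisms. The automorphism $\sigma$ commutes with $\tau$. The commutator of $\sigma$ and $\rho$ fixes $t$, multiplies all the $a_{k}$ by one scalar and all the $b_{k}$ by another. Hence $\sigma$ commutes with $D$ on $\EE$.

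We compute the invariants of $\langle\sigma,\rho,\tau\rangle$ in two ways, starting once with $\rho$ and once with $\sigma$.

\begin{lem}
\label{lem:first_way}There is a $G$-equivariant isomorphism $\EE^{\langle\rho\rangle}\cong\FF(J_{G})$.
\end{lem}

\begin{proof}
Set
\[
u_{k}=t\,\frac{a_{k+1}}{a_{k}},\qquad v_{k}=t^{-1}\,\frac{b_{k+1}}{b_{k}},
\]
and let $\KK\subseteq\EE$ be the field they generate over $\FF$. By (\ref{eq:action}) these elements are fixed by $\rho$, and $\sigma,\tau$ permute them as in $\FF(J_{G})$. Moreover $\prod u_{k}=t^{n}$ and $\prod v_{k}=t^{-n}$.

Clearly $\EE=\KK(t)$ and $t^{n}\in\KK$, so $[\EE:\KK]\leq n$. Since $\rho$ has order $n$ on $\EE$, it follows that $\KK=\EE^{\langle\rho\rangle}$. This field has transcendence degree $2n-1$ and is generated by the $2n-1$ elements $u_{k},v_{k}$ other than $v_{0}$. These elements are therefore algebraically independent, and $\KK\cong\FF(J_{G})$.
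\end{proof}

\begin{lem}
\label{lem:second_way}There are $D$-sets $V,V'$ of cardinality $n$ and a $D$-equivariant isomorphism
\[
\EE^{\langle\sigma\rangle}\cong\FF(t)(I_{V}\oplus I_{V'}).
\]
\end{lem}

\begin{proof}
We diagonalize $\sigma$ by the invertible linear substitution
\[
x_{j}=\sum_{k}\zeta^{-jk}a_{k},\qquad y_{j}=\sum_{k}\zeta^{jk}b_{k}.
\]
Then $\EE$ is generated by $t$ and the ratios $x_{j}/x_{0}$, $y_{j}/y_{0}$. The action (\ref{eq:action}) becomes
\[
\begin{array}{lll}
\sigma: & x_{j}\mapsto\zeta^{j}x_{j}, & y_{j}\mapsto\zeta^{-j}y_{j},\\
\tau: & x_{j}\mapsto y_{-j}, & y_{j}\mapsto x_{-j},\\
\rho: & x_{j}\mapsto x_{j+1}, & y_{j}\mapsto y_{j+1}.
\end{array}
\]
Put $p_{j}=x_{j}y_{j}$ and $q_{j}=x_{j+1}y_{j}$. These satisfy
\[
\begin{array}{lll}
\sigma: & p_{j}\mapsto p_{j}, & q_{j}\mapsto\zeta q_{j},\\
\tau: & p_{j}\mapsto p_{-j}, & q_{j}\mapsto q_{-j-1},\\
\rho: & p_{j}\mapsto p_{j+1}, & q_{j}\mapsto q_{j+1}.
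\end{array}
\]
Thus $D$ permutes the set $V=\{p_{j}\}$ like the vertices of a regular $n$-gon, and the set $V'=\{q_{j}\}$ like its sides.

The field $\KK=\FF(t,\;p_{j}/p_{0},\;q_{j}/q_{0}\mid j\neq0)$ is contained in $\EE^{\langle\sigma\rangle}$. Let $z=q_{0}/p_{0}=x_{1}/x_{0}$. For every $j$ we have
\[
\frac{x_{j+1}}{x_{j}}=\frac{q_{j}}{p_{j}}\in z\KK^{\times},\qquad\frac{y_{j+1}}{y_{j}}=\frac{p_{j+1}}{q_{j}}\in z^{-1}\KK^{\times}.
\]
Hence $\EE=\KK(z)$, and multiplying the first relation over all $j$ shows that $z^{n}\in\KK$. Since $\sigma(z)=\zeta z$, the automorphism $\sigma$ has order $n$ on $\EE$, and so $\KK=\EE^{\langle\sigma\rangle}$.

Comparing transcendence degrees, we see that the $2n-1$ given generators of $\KK$ are algebraically independent. The ratios $p_{j}/p_{0}$ and $q_{j}/q_{0}$ thus generate a multiplicative copy of $I_{V}\oplus I_{V'}$, and $\KK=\FF(t)(I_{V}\oplus I_{V'})$.
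\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The last two lemmas give
\[
\FF(J_{G})^{G}\cong\EE^{\langle\sigma,\rho,\tau\rangle}\cong\FF(t)(I_{V}\oplus I_{V'})^{D}.
\]
The group $D$ acts faithfully on $\FF(t)$. Applying Theorem \ref{thm:tori}(1) twice, we find that the field on the right is rational over $\FF(t)^{D}=\FF(t^{n}+t^{-n})$, and hence over $\FF$. By Lemma \ref{lem:torus}, $\FF(G)$ is rational over $\FF$ as well.
\end{proof}

\subsection{The groups $(C_{2}\times C_{2})\rtimes C_{3^{k}}$}

Let $G=P\rtimes Z$, where $P\cong C_{2}\times C_{2}$ and $Z$ is a cyclic $3$-group acting nontrivially on $P$. Then $G$ acts on $V=G/Z$ through $A_{4}$. We write $V=\{1,2,3,4\}$, where $Z$ fixes $4$ and permutes $1,2,3$ cyclically.

The rationality of $\FF(J_{V})^{A_{4}}$ is part of the solution of the three-dimensional purely monomial problem by Hajja and Kang \cite{hajjakang} and Hoshi and Rikuna \cite{hoshirikuna}. We need the following equivariant statement, for which we give a direct proof.

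\begin{lem}
\label{lem:klein}We have $\FF(J_{V})^{P}=\FF(\alpha_{1},\alpha_{2},\alpha_{3})$, where the $\alpha_{i}$ are algebraically independent and $Z$ permutes them.
\end{lem}

\begin{proof}
Write $\FF(J_{V})=\FF(u_{1},u_{2},u_{3},u_{4})$ with $u_{1}u_{2}u_{3}u_{4}=1$. In what follows, $\{i,j,k\}=\{1,2,3\}$. Put
\[
s_{i}=\frac{u_{i}u_{4}-1}{u_{i}u_{4}+1},\qquad w=u_{4}(1-s_{1})(1-s_{2})(1-s_{3}).
\]
The $s_{i}$ are algebraically independent and $u_{i}u_{4}=(1+s_{i})/(1-s_{i})$. Multiplying these three relations gives
\begin{equation}
u_{4}^{2}=\prod_{i=1}^{3}\frac{1+s_{i}}{1-s_{i}},\qquad w^{2}=\prod_{i=1}^{3}(1-s_{i}^{2}).\label{eq:w}
\end{equation}
The permutation $(i\,4)(j\,k)\in P$ fixes $s_{i}$ and changes the signs of $s_{j}$ and $s_{k}$. It sends $w$ to
\[
u_{i}(1-s_{i})(1+s_{j})(1+s_{k})=u_{4}^{-1}(1+s_{1})(1+s_{2})(1+s_{3})=w.
\]
The elements
\[
\lambda_{i}=\frac{s_{j}s_{k}}{s_{i}},\qquad\mu_{i}=\frac{w}{1-s_{i}^{2}}
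\]
are therefore $P$-invariant. By (\ref{eq:w}) they satisfy $\lambda_{j}\lambda_{k}=s_{i}^{2}$ and $\mu_{j}\mu_{k}=1-s_{i}^{2}$.

Let $\KK$ be the field generated by all the $\lambda_{i}$ and $\mu_{i}$. It contains $s_{1}^{2}$ and $s_{2}^{2}$. The field $\KK(s_{1},s_{2})$ contains $s_{3}$ and $w$, and hence all of $u_{1},\ldots,u_{4}$. Thus $[\FF(J_{V}):\KK]\leq4$, so that $\KK=\FF(J_{V})^{P}$.

By (\ref{eq:w}) we have $\mu_{i}\neq1$, so we can define
\[
\alpha_{i}=\frac{\lambda_{i}}{1-\mu_{i}},\qquad\beta_{i}=\frac{1+\mu_{i}}{1-\mu_{i}}.
\]
These six elements again generate $\KK$. The relations $\lambda_{j}\lambda_{k}=1-\mu_{j}\mu_{k}$ become $2\alpha_{j}\alpha_{k}=\beta_{j}+\beta_{k}$, and so
\[
\beta_{i}=\alpha_{i}\alpha_{j}+\alpha_{i}\alpha_{k}-\alpha_{j}\alpha_{k}.
\]
Hence $\KK=\FF(\alpha_{1},\alpha_{2},\alpha_{3})$, and the $\alpha_{i}$ are algebraically independent because $\KK$ has transcendence degree $3$. Finally, $Z$ fixes $w$ and permutes the $s_{i}$, so it permutes the $\alpha_{i}$.
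\end{proof}

\begin{prop}
\label{prop:tetrahedral}For $G=P\rtimes Z$ as above, $\FF(G)\approx\FF(Z)$.
\end{prop}

\begin{proof}
As a $G$-set, $G\cong V\times G/P$, and the two factors have coprime cardinalities. By Lemmas \ref{lem:product}, \ref{lem:polygon} and \ref{lem:tetrahedron},
\[
\omega(I_{G})=\omega(I_{V})+\omega(I_{G/P})=[J_{V}]^{fl}.
\]
The lattice $J_{V}\oplus\ZZ[G/P]$ is faithful. Put $\LL=\FF(\ZZ[G/P])$, a field on which $P$ acts trivially and $Z$ acts faithfully. Lemmas \ref{lem:any_lattice} and \ref{lem:klein} give
\[
\FF(G)\approx\LL(J_{V})^{G}=\LL(\alpha_{1},\alpha_{2},\alpha_{3})^{Z}.
\]
This field is rational over $\LL^{Z}$ by Theorem \ref{thm:tori}(1), and $\LL^{Z}\approx\FF(Z)$ by (\ref{eq:cyclic}).
\end{proof}

\subsection{Removing a normal cyclic Sylow subgroup}

The following result extends the argument of \cite[Section 5.1]{david} from cyclic complements to arbitrary ones. Its analogue for Noether's problem is due to Saltman (see \cite[Theorem 3.5]{kang}).

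\begin{thm}
\label{thm:reduction}Let $G=C\rtimes H$, where $C$ is a nontrivial cyclic Sylow subgroup of odd order $q$.
\begin{enumerate}
\item The extension $\FF(G)/\FF$ is retract rational if and only if $\FF(H)/\FF$ is.
\item If $\zeta_{q}\in\FF$ and every element of $H$ centralizes or inverts $C$, then $\FF(G)\approx\FF(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $C=\langle\sigma\rangle$ and $h\sigma h^{-1}=\sigma^{r(h)}$ for $h\in H$. The group $(\ZZ/q)^{\times}$ is cyclic, since $q$ is an odd prime power. We identify $V=G/H$ with $\ZZ/q$, so that $\sigma$ acts by adding $1$ and $h$ acts by multiplying by $r(h)$.

Let $M_{1}=Fl(X_{H})$, viewed as a $G$-lattice through $G/C\cong H$, and let $M_{2}$ be the flow lattice of a connected $G$-graph on $V$. Consider the tower
\[
\KK_{0}=\FF(M_{1})^{G}\;\subseteq\;\KK_{1}=\FF(M_{1}\oplus\ZZ V)^{G}\;\subseteq\;\KK_{2}=\FF(M_{1}\oplus\ZZ V\oplus M_{2})^{G}.
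\]
Here $\KK_{0}=\FF(H)$, and $M_{1}\oplus\ZZ V$ is faithful. Since $G\cong G/C\times V$ as a $G$-set, Lemmas \ref{lem:product} and \ref{lem:any_lattice} show that $\KK_{2}\approx\FF(G)$. We claim that each step of the tower is the function field of a torus whose flasque class is invertible, and is zero under the hypotheses of (2).

For $\KK_{2}/\KK_{1}$ the class is $\omega(I_{V})$. The group $G$ acts on $V$ through $C\rtimes r(H)$, and all the Sylow subgroups of this quotient are cyclic. The claim follows from Lemmas \ref{lem:flasque}(3) and \ref{lem:polygon}.

For $\KK_{1}/\KK_{0}$, put $\zeta=\zeta_{q}$, $\Delta=Gal(\FF(\zeta)/\FF)$ and $\LL=\FF(\zeta)(M_{1})$. Then $\LL/\KK_{0}$ is Galois with group $H\times\Delta$. Let $x_{k}$ be the variable corresponding to $k\in V$, and set $y_{j}=\sum_{k}\zeta^{-jk}x_{k}$. For $h\in H$, and for $\delta\in\Delta$ with $\delta(\zeta)=\zeta^{s}$, we have
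\[
\sigma(y_{j})=\zeta^{j}y_{j},\qquad h(y_{j})=y_{r(h)^{-1}j},\qquad\delta(y_{j})=y_{sj}.
\]
The $C$-invariants of $\LL(y_{j}\mid j\in\ZZ/q)$ are generated over $\LL$ by the invariant monomials. Hence
\[
\KK_{1}=\LL(R)^{H\times\Delta},\qquad R=\Big\{(m_{j})\in\ZZ^{\ZZ/q}\;\Big|\;\sum_{j}jm_{j}\equiv0\pmod q\Big\}.
\]
The group $H\times\Delta$ acts on $R$ through the cyclic group $(\ZZ/q)^{\times}$, so $[R]^{fl}$ is invertible.

Under the hypotheses of (2) it acts through $\{\pm1\}=\langle\tau\rangle$, and $[R]^{fl}=\omega(\ZZ/q)$ with $\tau$ acting on $\ZZ/q$ by $-1$. Consider the surjection $\ZZ\langle\tau\rangle\to\ZZ/q$ given by $a+b\tau\mapsto a-b$. Its kernel contains $\xi=\frac{1+q}{2}+\frac{1-q}{2}\tau$ and $\tau\xi$. These two elements span a sublattice of index $q$ in $\ZZ\langle\tau\rangle$, so they are a basis of the kernel. The kernel is thus a permutation lattice and $[R]^{fl}=0$. This proves the claim.

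Part (2) now follows from Theorem \ref{thm:tori}(2), and part (1) from Theorems \ref{thm:tori}(3) and \ref{thm:retract}.
\end{proof}

\subsection{Proofs of the main results}

It remains to check that the groups in Theorem \ref{thm:main} are built from those already treated.

\begin{lem}
\label{lem:groups}Let $G$ be as in Theorem \ref{thm:main}. Then one of the following holds:
\begin{enumerate}
\item $G$ is a $2$-group.
\item $G=C\rtimes H$, where $C$ is a nontrivial cyclic Sylow subgroup of odd order.
\item $G\cong(C_{2}\times C_{2})\rtimes C_{3^{k}}$ with a nontrivial action.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be the largest normal subgroup of odd order and put $\bar{G}=G/O$. The Fitting subgroup $\bar{P}$ of $\bar{G}$ is a $2$-group, and it contains its own centralizer because $\bar{G}$ is solvable. As the Sylow $2$-subgroups are abelian, $\bar{P}$ is one of them, and $\bar{G}/\bar{P}$ is a subgroup of $Aut(\bar{P})$ of odd order. Now $Aut(\bar{P})$ is a $2$-group unless $\bar{P}\cong C_{2}\times C_{2}$, in which case it is $S_{3}$. Hence $\bar{G}$ is a $2$-group or $A_{4}$. If $O$ is trivial, we are in case (1) or (3).

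Otherwise, let $p$ be the largest prime dividing $|O|$. All the Sylow subgroups of $O$ are cyclic, so its Sylow $p$-subgroup $C$ is normal in $O$ (see \cite[Section 9.4]{hall}), and hence in $G$. If $p\nmid|\bar{G}|$, then $C$ is a Sylow subgroup of $G$, and (2) holds by the Schur--Zassenhaus theorem.

In the remaining case $p=3$, $\bar{G}\cong A_{4}$ and $O=C$. Since $Aut(C)$ is abelian, $C$ is central in $[G,G]C$, which is the preimage of the Klein subgroup of $A_{4}$. This preimage is therefore $C\times P$ with $P\cong C_{2}\times C_{2}$. Then $P$ is normal in $G$, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|G|$ and go over the cases of Lemma \ref{lem:groups}. In case (1), $\FF(G)/\FF$ is stably rational: for cyclic $G$ this follows from (\ref{eq:cyclic}) and Fischer's theorem, and for noncyclic $G$ from Theorem \ref{thm:abelian}. In case (3), Proposition \ref{prop:tetrahedral} replaces $G$ by the smaller group $C_{3^{k}}$, which satisfies the same hypotheses.

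In case (2), the Sylow subgroups of $H$ are Sylow subgroups of $G$, so $H$ inherits the hypotheses of either part of the theorem. Part (1) now follows from Theorem \ref{thm:reduction}(1). Under the hypotheses of part (2), the image of $G$ in the cyclic group $Aut(C)$ has order at most two. Thus $H$ acts on $C$ by $\pm1$, and Theorem \ref{thm:reduction}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index_two}]
The group $G$ is solvable. Its cyclic subgroup of index two contains and centralizes every Sylow subgroup $Q$ of odd order, so $Q$ is cyclic and $[N_{G}(Q):C_{G}(Q)]\leq2$. A Sylow $2$-subgroup has a cyclic subgroup of index two, so if it is abelian it has the form $C_{e}$ or $C_{2}\times C_{e}$. In that case we apply Theorem \ref{thm:main}(2), and otherwise Theorem \ref{thm:obstruction}. Finally, the dihedral group of order $2n$ has abelian Sylow $2$-subgroups exactly when $4\nmid n$.
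\end{proof}

For the last corollary we use the standard transfer argument. Sylow theorems of this kind for other invariant fields are proved by Saltman in \cite{saltman25}.

\begin{proof}[Proof of Corollary \ref{cor:classification}]
For odd $p$, a $p$-group which does not contain $C_{p}\times C_{p}$ is cyclic. An abelian $2$-group of rank at most two which does not contain $C_{4}\times C_{4}$ has the form $C_{e}$ or $C_{2}\times C_{e}$. For solvable $G$, the equivalence of (1) and (4) is therefore given by Theorems \ref{thm:main} and \ref{thm:obstruction}. The implication (2)$\Rightarrow$(1) is Theorem \ref{thm:obstruction}, and (3)$\Rightarrow$(2) holds for every smooth projective variety by \cite{merkurjev}.

Assume (1), let $Y$ be a smooth projective model of $\FF(G)$, and put $M=Fl(X_{G})$. Let $S$ be any Sylow subgroup of $G$. As an $S$-lattice, $I_{G}$ is the direct sum of $I_{S}$ and a free module. By Lemma \ref{lem:any_lattice} we get $\FF(M)^{S}\approx\FF(S)$, and this field is stably rational by Theorem \ref{thm:main}(2). Since $\FF(M)^{S}$ has degree $[G:S]$ over $\FF(G)$, for some $r$ there is a generically finite morphism $f:Y'\to Y\times\PP^{r}$ of degree $[G:S]$, with $Y'$ smooth, projective and rational. In particular $Y$ has an $\FF$-point.

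Over any extension of $\FF$, the zero-cycles of degree zero on $Y'$ are rationally equivalent to zero, and $f_{*}f^{*}$ is multiplication by $[G:S]$. Hence $[G:S]$ annihilates the degree zero part of $CH_{0}(Y\times\PP^{r})\cong CH_{0}(Y)$ over every such extension. The indices of the Sylow subgroups have no common prime factor, so this part vanishes. This proves (3).
\end{proof}

\section{\label{sec:remaining}The remaining groups}

The statement one would like to have is that, given enough roots of unity, $\FF(G)/\FF$ is retract rational whenever all the Sylow subgroups of $G$ are abelian of rank at most two. We have neither a proof of this nor a counterexample. By Corollary \ref{cor:classification}, a counterexample must contain $C_{4}\times C_{4}$, or contain $C_{p}\times C_{p}$ with $p$ odd, or fail to be solvable.

For $G=C_{m}\times C_{n}$, Lemma \ref{lem:torus} reduces the problem to the quotient of the torus $\prod_{g\in G}u_{g}=1$ by $G$. The cover in Lemma \ref{lem:first_way} has an evident analogue with $m$ rows of variables. However, Lemma \ref{lem:second_way} depends on arranging the variables $x_{j},y_{j}$ of two rows around a single polygon, and we know no substitute for this when $m\geq3$. The smallest open cases are $C_{3}\times C_{3}$ and $C_{4}\times C_{4}$.

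The solvability assumption is tied to Noether's problem. By Theorem \ref{thm:retract}(3), if $\FF(G)/\FF$ is retract rational, then so is $\FF(\ZZ G)^{G}/\FF$. The simple groups $PSL_{2}(\FF_{p})$ with $p\geq5$ and $p\equiv\pm3\pmod8$ satisfy the Sylow conditions of Theorem \ref{thm:main}. Removing solvability from that theorem would therefore prove the retract rational form of Noether's problem for all of them, which as far as we know is open.

Finally, we do not know whether the condition on normalizers in Theorem \ref{thm:main}(2) is necessary. The smallest groups covered by part (1) of the theorem and not by part (2) are the Frobenius groups of orders $20$ and $21$.

\end{document}
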